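# The volume element of the Kähler-Ricci flow and the maximum principle

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

In [Sh], W.-X. Shi reduced the long time existence of the Kähler-Ricci flow

$$
\frac{\partial}{\partial t}g_{\alpha\bar\beta}=-R_{\alpha\bar\beta}\tag{0.1}
$$

on a complete noncompact Kähler manifold $M^m$ with bounded nonnegative holomorphic bisectional curvature to a lower bound for

$$
F(x,t)=\log\frac{\det(g_{\alpha\bar\beta}(x,t))}{\det(g_{\alpha\bar\beta}(x,0))}.
$$

He obtained such a bound from the decay of $k(x,r)$, the average of the initial scalar curvature $\mathcal R_0$ over the initial geodesic ball $B(x,r)$. Related estimates were given in [C-Z] and [C-T-Z]. In [N-T], Ni-Tam bounded $F$ from both sides without assuming any decay. The purpose of this note is to give a short proof of their theorem.

**Theorem.** *Let $g(t)$, $0\le t<T$, be a smooth solution of (0.1) such that $g(0)$ is complete and every $g(t)$ has nonnegative Ricci curvature. Put $\mathfrak m(t)=\inf_M F(\cdot,t)$. There are positive constants $C$ and $a$, depending only on $m$, such that the following hold for $0<t<T$.*

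*(a) For every $x_0\in M$,*
$$
-F(x_0,t)\ge C^{-1}\int_0^{\sqrt t}s\,k(x_0,s)\,ds.
$$

*(b) If $\mathfrak m(t)>-\infty$ and $k(x,r)\le k(r)$ for all $x$ and $r$, then*
$$
-\mathfrak m(t)\le C\int_0^R s\,k(s)\,ds,\qquad R^2=at(1-\mathfrak m(t)).
$$

In [N-T] the metrics $g(t)$ have nonnegative bisectional curvature and are equivalent to $g(0)$. In that setting the Ricci curvature is nonnegative and $\mathfrak m(t)$ is finite. We also prove the pointwise estimate [N-T, (2.4)] behind (b), in the localized form due to Chau-Li-Tam [C-L-T, Lemma 3.2]; see Theorem 2.1.

Part (a) is a direct comparison with the heat equation, and we keep the argument of [N-T] for it. The difficulty lies in the upper bound for $-F$. In [N-T] this is obtained in two stages. First, an inequality of Shi is integrated against the Dirichlet Green's function of a ball, and a lower bound for that Green's function gives an estimate for the average of $-F$. Second, the average is turned into a pointwise bound by an inhomogeneous version of the Li-Schoen mean value inequality [L-S]. One also passes to $M\times\mathbb C^2$ in order to have a global Green's function, and uses the integral estimates of [N-S-T]. The proof in [C-L-T] follows the same route, as does the account in the survey [C-T].

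We replace both stages by one observation. Put $w=-F$, fix $t$, and let

$$
U=\frac12\left(w(\cdot,t)+\frac1t\int_0^t w(\cdot,s)\,ds\right).
$$

Then $\frac12w\le U\le w$ at time $t$, and wherever $w(\cdot,t)\le\mu$ we have

$$
\tilde\Delta U+\mathcal R_0\ge \frac{U}{2t(1+\mu)},\tag{0.2}
$$

where $\tilde\Delta$ is the Laplacian of $g(0)$. This is a linear elliptic inequality whose zeroth order term has the good sign, so the maximum principle bounds $U$ pointwise. No mean value inequality, Green's function estimate or auxiliary product manifold is needed. Besides the Laplacian and volume comparison theorems, we use only the heat kernel bounds of Li-Yau [L-Y], which are also used in [N-T].

The inequality (2.1) from which we start is Shi's, and its integration in time already occurs in [N-T]. In terms of the Kähler potential $\varphi=\int_0^tF\,ds$ one has $U=-(t\varphi_t+\varphi)/2t$. Combinations of $t\varphi_t$ and $\varphi$ are familiar in maximum principle arguments for the evolving Laplacian; see for example [T-Z]. What appears to be new is the inequality (0.2) for the initial Laplacian, and its use here.

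Two linear estimates are proved in §1, and the Theorem is deduced in §2. In §3, which is not needed for the Theorem, we show that (b) can be reversed with the same radius $R$.

## §1 Two linear estimates via the maximum principle

Throughout, $M$ is connected. Distances, balls and volumes refer to $g(0)$, which is complete with nonnegative Ricci curvature, and $V(x,r)$ is the volume of $B(x,r)$. We normalize the Riemannian metric so that $\tilde\Delta=g^{\alpha\bar\beta}(x,0)\partial_\alpha\partial_{\bar\beta}$ is half the Laplace-Beltrami operator. Other conventions only change the constants. The letters $C$ and $c$ denote positive constants depending only on $m$.

We recall two standard facts. First, if $r=d(x_0,\cdot)$, the Laplacian comparison theorem gives

$$
\tilde\Delta r^2\le 2m\tag{1.1}
$$

in the barrier sense of Calabi [Ca]. Thus (1.1) may be used at a local maximum of a smooth function minus a nonnegative multiple of $r^2$, even on the cut locus.

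Second, let $H$ be the minimal heat kernel of $\partial_s-\tilde\Delta$ and let $d=d(x,y)$. By [L-Y, §§3–4],

$$
\frac{c}{V(x,\sqrt s)}\,e^{-Cd^2/s}\le H(x,y,s)\le\frac{C}{V(x,\sqrt s)}\,e^{-cd^2/s}.\tag{1.2}
$$

Volume comparison gives $V(x,d+\sqrt s)\le(1+d/\sqrt s)^{2m}V(x,\sqrt s)$. Hence the upper bound implies

$$
H(x,y,s)\le\frac{C}{V(x,d+\sqrt s)}.\tag{1.3}
$$

**Lemma 1.1.** *Let $z\ge0$ be smooth on $M\times[0,\tau]$ with $(\partial_s-\tilde\Delta)z\ge\mathcal R_0$. Then for all $x$,*
$$
z(x,\tau)\ge c\int_0^{\sqrt\tau}r\,k(x,r)\,dr.
$$

*Proof.* Let $\Omega$ be a smooth relatively compact domain containing $x$, with Dirichlet heat kernel $H_\Omega$. The maximum principle on $\Omega\times[0,\tau]$ gives $z(x,\tau)\ge\int_0^\tau\int_\Omega H_\Omega(x,y,s)\mathcal R_0(y)\,dy\,ds$. Let $\Omega$ exhaust $M$, so that $H_\Omega$ increases to $H$. Using (1.2) on $B(x,\sqrt s)$, we get

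$$
z(x,\tau)\ge c\int_0^\tau k(x,\sqrt s)\,ds=2c\int_0^{\sqrt\tau}r\,k(x,r)\,dr.\qquad\square
$$

**Lemma 1.2.** *Let $L>0$ and $\mu\ge0$. Suppose $U$ is a smooth function on $B(x_0,R)$ with*
$$
U\le\mu,\qquad \tilde\Delta U+\mathcal R_0\ge U/L.
$$
*Then*
$$
U(x_0)\le C\left[\Big(1+\frac L{R^2}\Big)\int_0^R r\,k(x_0,r)\,dr+\frac{L\mu}{R^2}\right].
$$

*Proof.* Let $\rho=R/2$ and $B=B(x_0,\rho)$. Set

$$
v(x)=\int_0^\infty e^{-s/L}\int_BH(x,y,s)\mathcal R_0(y)\,dy\,ds\ \ge 0.
$$

This is the resolvent $(L^{-1}-\tilde\Delta)^{-1}$ applied to the bounded function $\mathcal R_0\mathbf 1_B$. By elliptic regularity $v$ is continuous on $M$ and smooth in $B$, where $\tilde\Delta v+\mathcal R_0=v/L$. Therefore $\tilde\Delta(U-v)\ge(U-v)/L$ in $B$.

Let $p$ be a maximum point of $U-v-\mu\, d(x_0,\cdot)^2/\rho^2$ on $\overline B$. If $p\in\partial B$, the maximum is nonpositive. If $p\in B$, then by (1.1)

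$$
(U-v)(p)\le L\,\tilde\Delta(U-v)(p)\le 2mL\mu/\rho^2.
$$

In both cases the maximum is at most $2mL\mu/\rho^2$. Evaluating at $x_0$ gives

$$
U(x_0)\le v(x_0)+8mL\mu/R^2.\tag{1.4}
$$

It remains to estimate $v(x_0)$. Write $V(r)=V(x_0,r)$, and let $d=d(x_0,y)$ for $y\in B$. Since $V$ is nondecreasing and $d+\rho\le R$,

$$
\int_0^\infty\frac{e^{-s/L}\,ds}{V(d+\sqrt s)}
\le\Big(1+\frac L{\rho^2}\Big)\int_0^{\rho^2}\frac{ds}{V(d+\sqrt s)}
\le\Big(1+\frac L{\rho^2}\Big)\int_d^R\frac{2r\,dr}{V(r)}.
$$

For the first inequality, note that the range $s\ge\rho^2$ contributes at most $L/V(d+\rho)$. For the second, substitute $r=d+\sqrt s$. Now multiply by $\mathcal R_0(y)$ and integrate over $y\in B$. By (1.3) and Fubini's theorem,

$$
v(x_0)\le C\Big(1+\frac L{R^2}\Big)\int_0^R\frac{r}{V(r)}\int_{B(x_0,r)}\mathcal R_0\,dy\,dr
=C\Big(1+\frac L{R^2}\Big)\int_0^Rr\,k(x_0,r)\,dr.
$$

Together with (1.4), this proves the lemma. $\square$

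## §2 Estimates of the volume element

Let $g(t)$ be as in the Theorem and let $w=-F$. By (0.1), $w_t$ is the scalar curvature of $g(t)$. So $w$ is nondecreasing in $t$, and $w(\cdot,0)=0$. The following inequality is due to Shi [Sh, p. 156]. We include its proof.

**Lemma 2.1.** *On $M\times[0,T)$,*
$$
0\le e^{-w}w_t\le\tilde\Delta w+\mathcal R_0\le w_t.\tag{2.1}
$$

*Proof.* At a given point, choose coordinates in which $g(0)$ is the identity and $g(t)$ is diagonal with entries $\lambda_\alpha$. The Ricci curvature is nonnegative, so the metric is nonincreasing and $\lambda_\alpha\le1$. Since $\prod_\alpha\lambda_\alpha=e^{-w}$, it follows that $e^{-w}\le\lambda_\alpha\le1$.

From $R_{\alpha\bar\beta}=-\partial_\alpha\partial_{\bar\beta}\log\det g$ we have $w_{\alpha\bar\beta}=R_{\alpha\bar\beta}(t)-R_{\alpha\bar\beta}(0)$. Hence

$$
\tilde\Delta w+\mathcal R_0=\sum_\alpha R_{\alpha\bar\alpha}(t),\qquad w_t=\sum_\alpha\lambda_\alpha^{-1}R_{\alpha\bar\alpha}(t).\tag{2.2}
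$$

As $R_{\alpha\bar\alpha}(t)\ge0$, (2.1) follows. $\square$

**Theorem 2.1.** *There is a constant $C_1>0$, depending only on $m$, such that for all $x_0\in M$ and $0<t<T$,*
$$
-F(x_0,t)\ge C_1^{-1}\int_0^{\sqrt t}s\,k(x_0,s)\,ds.\tag{2.3}
$$
*Moreover, if $R>0$ and $-F(\cdot,t)\le\mu$ on $B(x_0,R)$, then*
$$
-F(x_0,t)\le C_1\left[\Big(1+\frac{t(1+\mu)}{R^2}\Big)\int_0^Rs\,k(x_0,s)\,ds+\frac{t\mu(1+\mu)}{R^2}\right].\tag{2.4}
$$

*Proof.* By the last inequality in (2.1), Lemma 1.1 applies to $z=w$. This gives (2.3).

To prove (2.4), fix $t$ and set

$$
\bar w=\frac1t\int_0^tw(\cdot,s)\,ds,\qquad U=\frac{w+\bar w}2.
$$

Here and below, $w$ without a time argument means $w(\cdot,t)$. Since $0\le\bar w\le w$, we have $\frac12w\le U\le w$. Use (2.1) once at time $t$ and once averaged over $[0,t]$:

$$
\tilde\Delta w+\mathcal R_0\ge0,\qquad
\tilde\Delta\bar w+\mathcal R_0\ge\frac{1-e^{-w}}t\ge\frac{w}{t(1+w)}.
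$$

The last step is $e^w\ge1+w$. Adding the two inequalities gives, on $B(x_0,R)$,

$$
\tilde\Delta U+\mathcal R_0\ge\frac{U}{2t(1+\mu)},\qquad U\le\mu.
$$

Now (2.4) follows from Lemma 1.2 with $L=2t(1+\mu)$, because $-F(x_0,t)\le2U(x_0)$. $\square$

Inequality (2.3) is part (a) of the Theorem, and (2.4) with $\mu=-\mathfrak m(t)$ is [N-T, (2.4)]. Part (b) now follows by choosing $R$ as in [N-T]. Put

$$
K(r)=\sup_{x\in M}\int_0^rs\,k(x,s)\,ds.
$$

**Corollary 2.1.** *Let $a=2C_1$. If $\mathfrak m(t)>-\infty$ and $R^2=at(1-\mathfrak m(t))$, then*
$$
-\mathfrak m(t)\le(2C_1+1)K(R).\tag{2.5}
$$
*In particular, part (b) of the Theorem holds.*

*Proof.* With $\mu=-\mathfrak m(t)$ and this $R$, (2.4) gives

$$
-F(x_0,t)\le\Big(C_1+\frac12\Big)K(R)+\frac\mu2.
$$

Take the supremum over $x_0$ and subtract $\mu/2$ to get (2.5). If $k(x,s)\le k(s)$ for all $x$, then $K(R)\le\int_0^Rs\,k(s)\,ds$, which gives (b). $\square$

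This completes the proof of the Theorem.

**Remark 2.1.** Both terms of $U$ are needed. For $w$ itself, (2.1) gives an elliptic inequality with no zeroth order term. The average $\bar w$ gains such a term, but a bound for $\bar w$ does not by itself bound $w$ at the final time. The sum keeps the zeroth order term and controls $w$.

**Remark 2.2.** Suppose $T<\infty$, each $\mathfrak m(t)$ is finite, and $K(r)=o(r^2)$ as $r\to\infty$. Then $\mathfrak m$ is bounded on $[0,T)$. Otherwise $\mu=-\mathfrak m(t)\to\infty$ as $t\to T$, and (2.5) gives $\mu=o(1+\mu)$, which is impossible. For bounded nonnegative bisectional curvature, a bound for $F$ allows the flow to be continued past $T$, by [Sh, §7]. This yields long time existence under each of the conditions (0.4) and (0.5) of [N-T], since both imply $K(r)=o(r^2)$. The curvature estimate derived in [N-T, §1] from the Poincaré-Lelong equation is a separate result, which we do not treat.

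## §3 Optimality of the radius

The lower bound (a) involves the radius $\sqrt t$, while the upper bound (b) involves the larger radius $\sqrt{at(1-\mathfrak m(t))}$. The time average $\bar w$ shows that the larger one is the correct radius for $\mathfrak m(t)$.

**Proposition 3.1.** *With the assumptions and notation of Corollary 2.1,*
$$
c\,K(R)\le-\mathfrak m(t)\le C\,K(R).
$$

*Proof.* Only the first inequality remains to be proved. Let $\mu=-\mathfrak m(t)$, and let $\lambda_\alpha\ge e^{-\mu}$ be the eigenvalues of $g(t)$ with respect to $g(0)$. By (0.1) and (2.2), $\tilde\Delta w+\mathcal R_0$ is the time derivative of $-\operatorname{tr}_{g(0)}g$. Averaging over $[0,t]$ gives

$$
\tilde\Delta\bar w+\mathcal R_0=\frac1t\sum_\alpha(1-\lambda_\alpha)\le\frac mt\min\{1,\mu\}\le\frac{2m\mu}{t(1+\mu)}.
$$

Hence

$$
z(x,s)=\bar w(x)+\frac{2m\mu\,s}{t(1+\mu)}
$$

satisfies the hypotheses of Lemma 1.1 for every $\tau>0$. Taking $\tau=R^2$, we obtain for every $x$

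$$
c\int_0^Rr\,k(x,r)\,dr\le z(x,R^2)\le(1+2ma)\mu.\qquad\square
$$
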